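\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{pro}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\LL}{L(\mathcal{H}_1,\mathcal{H}_2)}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\ov}{\overline}
\newcommand{\sh}[3]{#1_{/(#2,\,#3)}}
\newcommand{\AST}{A_{/(\mathcal{S},\,\mathcal{T})}}
\newcommand{\fs}{\mathfrak{s}}
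\newcommand{\tle}{\trianglelefteq}
\DeclareMathOperator{\dist}{dist}

\title{Maximality of Bilateral Shorted Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Antezana, Corach and Stojanoff proved that the bilateral shorted operator of a complementable operator $A$ is the greatest operator which lies below $A$ in the minus order and is supported on two given subspaces. We determine, for an arbitrary operator and arbitrary subspaces, when this greatest operator exists. We then extend their theorem by means of a weaker order, defined through square roots, for which it also covers all of Krein's shorted operators, and we show that this order is optimal. Finally, we prove that no order extends the theorem to all weakly complementable operators. The obstruction is a failure of the quotient formula, and it occurs for every operator with non closed range.
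\end{abstract}

\section{Introduction}

The subject of this paper is the extremal property of the shorting operation. If the block $A_{22}$ of a $2\times 2$ block matrix $A$ is invertible, then
\[
\begin{pmatrix} A_{11}-A_{12}A_{22}^{-1}A_{21}&0\\ 0&0\end{pmatrix}
\]
is the greatest matrix which lies below $A$ and is supported on the upper left corner. For positive matrices, which describe resistive networks, ``below'' may refer to the usual order of the positive cone. For general matrices it refers to the minus order $\le^-$.

In \cite{ACS}, J. Antezana, G. Corach and D. Stojanoff defined a shorted operator $\AST$ for a bounded operator $A$ between Hilbert spaces and a pair of closed subspaces $\cS$, $\cT$, under a condition called weak complementability. Given a relation $\tle$ between operators, put
\begin{equation}\label{set}
\cM^{\tle}(A,\cS,\cT)=\{C:\ C\tle A,\ \ R(C)\subseteq\cT,\ \ R(C^*)\subseteq\cS\},
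\end{equation}
and write $\cM^-$ when the relation is $\le^-$. Their main theorem \cite[Theorem 4.15]{ACS} is the \textbf{maximum formula}
\begin{equation}\label{max}
\AST=\max_{\tle}\ \cM^{\tle}(A,\cS,\cT)
\end{equation}
for the minus order, under the stronger condition of complementability. This condition may fail even if $A$ is positive and $\cS=\cT$ is a line.

Our first aim is to remove it, that is, to find all triples $(A,\cS,\cT)$ for which $\cM^-(A,\cS,\cT)$ has a maximum. It turns out that the minus order is too strong for many shorted operators. So our second aim is to find the order for which \eqref{max} has the widest validity, and to decide whether it can hold whenever $\AST$ is defined.

All Hilbert spaces are complex, and $\LL$ is the space of bounded operators from $\cH_1$ to $\cH_2$. We write $R(A)$ and $N(A)$ for the range and the nullspace of $A$, and $|A|=(A^*A)^{1/2}$. Projections are bounded idempotents, and $P_\cS$ is the orthogonal one onto $\cS$. The operator $h\mapsto\ip{h,v}u$ is denoted by $u\otimes v$. For positive operators, $B\lesssim A$ means that $B\le cA$ for some $c>0$. A maximum is always a greatest element.

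Two classical results are used throughout. By L\"owner's theorem, the square root is operator monotone. By Douglas' theorem \cite{Do}, the conditions $R(B)\subseteq R(A)$, $BB^*\lesssim AA^*$, and $B=AX$ for some bounded $X$, are equivalent. In that case there is exactly one solution with $R(X)\subseteq N(A)^\perp$, the reduced solution, and $\|X\|^2\le c$ if $BB^*\le cAA^*$.

A \textbf{triple} $(A,\cS,\cT)$ consists of $A\in\LL$ and closed subspaces $\cS\subseteq\cH_1$, $\cT\subseteq\cH_2$. Its adjoint is $(A^*,\cT,\cS)$, and its block matrix is
\[
A=\begin{pmatrix}A_{11}&A_{12}\\ A_{21}&A_{22}\end{pmatrix}:\ \cS\oplus\cS^\perp\longrightarrow\cT\oplus\cT^\perp .
\]

\medskip
\noindent{\bf Historical survey:} For positive $A$ and $\cS=\cT$, the shorted operator was introduced by M. G. Krein \cite{Kr} as a maximum for the usual order; see also W. N. Anderson and G. E. Trapp \cite{AT} and E. L. Pekarev \cite{Pe}. Complementability goes back to T. Ando \cite{An}, and for matrices formula \eqref{max} is due to S. K. Mitra \cite{Mi}. After \cite{ACS}, the minus order and complementability in Hilbert spaces were studied, among other places, in \cite{Se}, \cite{DFM} and \cite{ACM2}. M. L. Arias and A. Maestripieri \cite{AM} showed that $C\le^-A$ exactly when the triple $(A,\ov{R(C^*)},\ov{R(C)})$ is complementable and has $C$ as its shorted operator.

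The work closest to ours is that of M. Contino, J. I. Giribet and A. Maestripieri \cite{CGM}. For positive $A$ and $\cS=\cT$, they proved that \eqref{max} holds for the minus order if and only if $A$ is compatible with the nullspace of the shorted operator, or equivalently $R(\sh{A}{\cS}{\cS})\subseteq R(A)$. For selfadjoint weakly complementable operators, Contino, Maestripieri and S. Marcantognini \cite[Theorem 5.18]{CMM} state a description of the shorted operator as the maximum of a set, for a generalization of the minus order taken from \cite{ACM1}. We do not use that result. By Corollary \ref{norelation} below, a description of this kind cannot be valid for all such operators if the set is \eqref{set} or its selfadjoint part.

The paper is arranged as follows. Section 2 contains the definitions, and section 3 describes weak complementability and $\AST$ by an approximation problem. In section 4 we characterize the triples for which $\cM^-(A,\cS,\cT)$ has a maximum (Theorem \ref{minusgeneral}), and we extend the criterion of \cite{CGM} to all weakly complementable triples (Theorem \ref{minusweak}). In section 5 we introduce the {\it root order} and solve the existence problem for it (Theorem \ref{rootgeneral}). For this order, \eqref{max} holds for complementable triples, for Krein's shorted operators, and for all nonsingular shorted operators to finite dimensional subspaces (Theorem \ref{rootmain}). No order which agrees with $\le^-$ on finite rank operators and covers the Krein triples of Definition \ref{krein} satisfies \eqref{max} for a triple where the root order does not (Theorem \ref{optimal}). In section 6 we prove that, for a given $A$, some extension of the minus order satisfies \eqref{max} for all weakly complementable $(A,\cS,\cT)$ if and only if $R(A)$ is closed (Theorem \ref{closed}).

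\section{Preliminaries}

Let $A=U|A|$ be the polar decomposition of $A\in\LL$. Put
\[
\cK_A=\ov{R(A^*)},\qquad \Gamma_A=|A|^{1/2}\big|_{\cK_A}\in L(\cK_A,\cH_1),\qquad \Lambda_A=U\Gamma_A\in L(\cK_A,\cH_2).
\]
Both operators are injective, $\|\Lambda_Ah\|=\|\Gamma_Ah\|$ for $h\in\cK_A$, and
\[
A=\Lambda_A\Gamma_A^*,\qquad \Lambda_A\Lambda_A^*=|A^*|,\qquad \Gamma_A\Gamma_A^*=|A| .
\]
Thus $R(\Lambda_A)=R(|A^*|^{1/2})$ lies between $R(A)$ and $\ov{R(A)}$, and $R(\Gamma_A)=R(|A|^{1/2})$ lies between $R(A^*)$ and $\ov{R(A^*)}$. Passing to $A^*$ interchanges $\Lambda_A$ and $\Gamma_A$, up to the unitary operator $U:\cK_A\to\cK_{A^*}$.

The following notions are those of \cite{ACS}, in the equivalent forms given by \cite[Propositions 3.2 and 4.13]{ACS}.

\begin{fed}\label{defshort}
A triple $(A,\cS,\cT)$ is \textbf{complementable} if $R(A_{21})\subseteq R(A_{22})$ and $R(A_{12}^*)\subseteq R(A_{22}^*)$. It is \textbf{weakly complementable} if $R(A_{21})\subseteq R(\Lambda_{A_{22}})$ and $R(A_{12}^*)\subseteq R(\Gamma_{A_{22}})$. In the latter case, write $A_{21}=\Lambda_{A_{22}}E$ and $A_{12}^*=\Gamma_{A_{22}}F$. The \textbf{bilateral shorted operator} is
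\[
\AST=\begin{pmatrix}A_{11}-F^*E&0\\0&0\end{pmatrix}.
\]
\end{fed}

\begin{fed}
We write $C\le^-A$ if $C=QA=AP$ for some projections $P$ and $Q$.
\end{fed}

\noindent These are the results of \cite[sections 3 and 4]{ACS} on which we rely.

\begin{pro}\label{known}
\begin{enumerate}
\item[\rm 1.] The relation $\le^-$ is a partial order, and $C\le^-A$ implies $R(C)\subseteq R(A)$ and $R(C^*)\subseteq R(A^*)$.
\item[\rm 2.] $(A,\cS,\cT)$ is complementable if and only if $\cH_1=\cS^\perp+A^{-1}(\cT)$ and $\cH_2=\cT^\perp+(A^*)^{-1}(\cS)$.
\item[\rm 3.] If $(A,\cS,\cT)$ is weakly complementable, so is its adjoint, and $\sh{(A^*)}{\cT}{\cS}=(\AST)^*$.
\item[\rm 4.] If $(A,\cS,\cT)$ is complementable, then $\AST=\max_{\le^-}\cM^-(A,\cS,\cT)$.
\end{enumerate}
\end{pro}

\begin{rem}\label{support}
If $C\le^-A$, then $(A,\ov{R(C^*)},\ov{R(C)})$ is complementable (see \cite{AM}). Indeed, if $C=AP$ with $P^2=P$, then $(I-P)x\in N(C)$ and $APx\in R(C)$ for every $x$. This gives the first identity of item 2, and the second follows by taking adjoints.
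\end{rem}

\section{Weakly complementable operators}

In this section we describe the shorted operator without square roots. Item 1 of the next lemma is the standard description of an interpolation space by Peetre's $K$-functional (see \cite{BL}); we prove it for completeness.

\begin{lem}\label{K}
Let $G\in\LL$, $b\in\cH_2$, and $k(t)=\min_y\big(\|b-Gy\|^2+t^2\|y\|^2\big)$ for $t>0$.
\begin{enumerate}
\item[\rm 1.] $b\in R(\Lambda_G)$ if and only if $\int_0^1k(t)\,t^{-2}\,dt<\infty$. In this case $k(t)/t\to0$ as $t\to0$.
\item[\rm 2.] If $b=\Lambda_Ge$ and $(1+\|y_n\|)\,\|b-Gy_n\|\to0$, then $\Gamma_G^*y_n\to e$.
\end{enumerate}
\end{lem}

\begin{proof}
The minimum is attained at $y=G^*(GG^*+t^2)^{-1}b$. Hence, if $\nu$ is the spectral measure of $|G^*|$ at $b$,
\[
k(t)=\int\frac{t^2}{s^2+t^2}\,d\nu(s),\qquad \int_0^1\frac{k(t)}{t^2}\,dt=\int\frac{\arctan(1/s)}{s}\,d\nu(s),
\]
with the convention $1/0=\infty$. As $\nu$ has bounded support, the last integral is finite exactly when $\int s^{-1}d\nu<\infty$, that is, when $b\in R(|G^*|^{1/2})$. Then $k(t)/t\to0$ by dominated convergence, since $t/(s^2+t^2)\le1/(2s)$.

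For item 2, put $w_n=e-\Gamma_G^*y_n$ and $\delta_n=\|b-Gy_n\|=\|\Lambda_Gw_n\|=\|\Gamma_Gw_n\|$. Then
\[
\|w_n\|^2=\ip{w_n,e}-\ip{\Gamma_Gw_n,y_n}\le|\ip{w_n,e}|+\delta_n\|y_n\| .
\]
So $\{w_n\}$ is bounded. Since $\Gamma_G$ is injective and $\Gamma_Gw_n\to0$, it tends weakly to $0$. The same inequality now gives $\|w_n\|\to0$.
\end{proof}

Given a triple $(A,\cS,\cT)$ and $x\in\cH_1$, define
\begin{equation}\label{kappa}
\kappa_x(t)=\min\big\{\dist(Az,\cT)^2+t^2\|z\|^2:\ z\in x+\cS^\perp\big\},\qquad t>0 .
\end{equation}
We call a sequence $\{z_n\}$ in $x+\cS^\perp$ \textbf{adapted} to $x$ if $(1+\|z_n\|)\dist(Az_n,\cT)\to0$. The next result is a variant of \cite[Proposition 4.5]{ACS}, which in turn follows C. A. Butler and T. D. Morley \cite{BM}.

\begin{pro}\label{approx}
A triple $(A,\cS,\cT)$ is weakly complementable if and only if $\int_0^1\kappa_x(t)\,t^{-2}dt<\infty$ for every $x\in\cH_1$ and the same is true for the adjoint triple. In this case, for every $x\in\cH_1$:
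\begin{enumerate}
\item[\rm 1.] $\kappa_x(t)/t\to0$ as $t\to 0$, and the minimizers in \eqref{kappa} along any sequence $t_n\to0$ form a sequence adapted to $x$.
\item[\rm 2.] $Az_n\to\AST\,x$ for every sequence $\{z_n\}$ adapted to $x$.
\item[\rm 3.] If $Ax\in\cT$, then $\AST\,x=Ax$.
\end{enumerate}
In particular, $R(A)\cap\cT\subseteq R(\AST)\subseteq\ov{R(A)}\cap\cT$.
\end{pro}

\begin{proof}
The coset $x+\cS^\perp$ and the vector $\AST x$ depend only on $P_\cS x$. So let $x\in\cS$, and write $z=x-y$ with $y\in\cS^\perp$. With $G=A_{22}$ and $b=A_{21}x$, we have $\dist(Az,\cT)=\|b-Gy\|$ and $\kappa_x(t)=t^2\|x\|^2+k(t)$. The equivalence and the limit $\kappa_x(t)/t\to0$ follow from Lemma \ref{K}. A minimizer $z$ satisfies $\dist(Az,\cT)^2\le\kappa_x(t)$ and $2\|z\|\dist(Az,\cT)\le\kappa_x(t)/t$, which proves item 1.

If $z_n=x-y_n$ is adapted to $x$, then $\Gamma_G^*y_n\to Ex$ by Lemma \ref{K}. Therefore
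\[
P_\cT Az_n=A_{11}x-F^*\Gamma_G^*y_n\longrightarrow(A_{11}-F^*E)x,
\]
while $P_{\cT^\perp}Az_n\to0$. This is item 2. For item 3, take any $x\in\cH_1$ with $Ax\in\cT$ and use the constant sequence $z_n=x$.
\end{proof}

\begin{cor}\label{equiv}
Let $(A,\cS,\cT)$ be weakly complementable, and let $X$ and $Y$ be invertible operators on $\cH_2$ and $\cH_1$, respectively. Then $(XAY,Y^*\cS,X\cT)$ is weakly complementable, and its shorted operator is $X\AST Y$.
\end{cor}

\begin{proof}
We have $z\in x+(Y^*\cS)^\perp$ if and only if $Yz\in Yx+\cS^\perp$. Up to constant factors, $\|z\|$ is comparable to $\|Yz\|$, and $\dist(XAYz,X\cT)$ to $\dist(AYz,\cT)$. The same holds for the adjoint triples. Hence the integral conditions of Proposition \ref{approx} are preserved, and $Y$ carries sequences adapted to $x$ for the new triple to sequences adapted to $Yx$ for the old one.
\end{proof}

\section{Shorted operators and the minus order}

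We begin with an arbitrary triple. Apart from a trivial case, complementability becomes a necessary condition once $\cS$ and $\cT$ are replaced by
\[
\cS_0=\ov{R(A^*)\cap\cS}\qquad\text{and}\qquad\cT_0=\ov{R(A)\cap\cT}.
\]
The rank one operators in the proof are those of Wedderburn's rank reduction formula.

\begin{teo}\label{minusgeneral}
Let $(A,\cS,\cT)$ be any triple. Then $\cM^-(A,\cS,\cT)$ has a maximum for $\le^-$ if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm a.] $A^{-1}(\cT)$ is orthogonal to $\cS_0$. In this case $\cM^-(A,\cS,\cT)=\{0\}$.
\item[\rm b.] $(A,\cS_0,\cT_0)$ is complementable. In this case the maximum is $\sh{A}{\cS_0}{\cT_0}$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $\cU=A^{-1}(\cT)$ and $\cV=(A^*)^{-1}(\cS)$. Condition a says that $\ip{Ax,y}=0$ on $\cU\times\cV$. If $C=QA=AP$ belongs to $\cM^-(A,\cS,\cT)$, with $P$ and $Q$ projections, then $R(P)\subseteq\cU$, $R(Q^*)\subseteq\cV$ and $C=QAP$. So condition a forces $C=0$. By item 1 of Proposition \ref{known}, $\cM^-(A,\cS,\cT)=\cM^-(A,\cS_0,\cT_0)$. Hence the assertion in b follows from item 4 of that proposition.

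Conversely, suppose that there is a maximum $B$ and that condition a fails. Then $\cU_0=\{x\in\cU: Ax\perp\cV\}$ is a proper subspace of $\cU$. Given $x\in\cU\setminus\cU_0$, choose $y\in\cV$ with $\ip{Ax,y}=1$. The operators $Ax\otimes y$ and $x\otimes A^*y$ are projections, so
\[
Ax\otimes A^*y=(Ax\otimes y)A=A(x\otimes A^*y)
\]
is a nonzero element of $\cM^-(A,\cS,\cT)$. It lies below $B$, and therefore $Ax\in R(B)$. Since $\cU\setminus\cU_0$ spans $\cU$, we get $R(A)\cap\cT\subseteq R(B)$. The reverse inclusion holds because $B\in\cM^-(A,\cS,\cT)$. In the same way $R(B^*)=R(A^*)\cap\cS$. Now condition b follows from Remark \ref{support}.
\end{proof}

For positive $A$ and $\cS=\cT$, the equivalences in the next theorem are those of \cite{CGM}.

\begin{teo}\label{minusweak}
Let $(A,\cS,\cT)$ be weakly complementable and $B=\AST$. Then
\begin{equation}\label{lower}
\cM^-(A,\cS,\cT)=\{C:\ C\le^-A\ \text{ and }\ C\le^-B\},
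\end{equation}
and the following statements are equivalent:
\begin{enumerate}
\item[\rm 1.] $B=\max_{\le^-}\cM^-(A,\cS,\cT)$.
\item[\rm 2.] $(A,\ov{R(B^*)},\ov{R(B)})$ is complementable.
\item[\rm 3.] $R(B)\subseteq R(A)$ and $R(B^*)\subseteq R(A^*)$.
\end{enumerate}
\end{teo}

\begin{proof}
Let $C=QA=AP\in\cM^-(A,\cS,\cT)$, with $P$ and $Q$ projections, and let $\{z_n\}$ be adapted to $x$. As $C$ vanishes on $\cS^\perp$, we have $QBx=\lim QAz_n=\lim Cz_n=Cx$. The adjoint triple gives $P^*B^*=C^*$, so $C\le^-B$. The other inclusion in \eqref{lower} follows from $R(B)\subseteq\cT$ and $R(B^*)\subseteq\cS$.

\noindent$1\Rightarrow2$: This is Remark \ref{support}.

\noindent$2\Rightarrow3$: Every $x\in\cH_1$ can be written as $y+z$, with $y\in N(B)$ and $Az\in\ov{R(B)}\subseteq\cT$. By Proposition \ref{approx}, $Bx=Bz=Az$. The argument for $B^*$ is the same.

\noindent$3\Rightarrow1$: Let $P$ be the reduced solution of $AX=B$. Since $R(AP)\subseteq\cT$, Proposition \ref{approx} gives $BP=AP$, that is, $A(P^2-P)=0$. As $R(P)\subseteq N(A)^\perp$, we get $P^2=P$. Likewise $B^*=A^*Q^*$ for a projection $Q$. Thus $B\le^-A$, and $B$ is the maximum by \eqref{lower}.
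\end{proof}

\begin{rem}\label{example}
Let $G$ be an injective positive operator with non closed range on $\cH$, take $e,f\notin R(G^{1/2})$ and a scalar $a\ne\ip{e,f}$, and define $A$ on $\C\oplus\cH$ by
\[
A(\xi,y)=\big(a\xi+\ip{G^{1/2}y,f},\ \xi G^{1/2}e+Gy\big).
\]
For $\cS=\cT=\C\oplus\{0\}$ the triple is weakly complementable, and $\AST=(a-\ip{e,f})P_\cS\neq0$. However $A^{-1}(\cT)=\{0\}$, so $\cM^-(A,\cS,\cT)=\{0\}$. The order of the next section recovers this shorted operator.
\end{rem}

\section{The root order}

For matrices, $C\le^-A$ means that $R(C)\subseteq R(A)$, $R(C^*)\subseteq R(A^*)$ and $CA^\dagger C=C$, where $\dagger$ is the Moore--Penrose inverse (see \cite{AM} for operators). In other words, the form $\ip{A^\dagger u,v}$ on $R(A)\times R(A^*)$ extends the corresponding form of $C$. If $R(A)$ is not closed, this form has a larger natural domain, and we use it to define an order.

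\begin{fed}
For $A\in\LL$, let $\fs_A$ be the sesquilinear form on $R(\Lambda_A)\times R(\Gamma_A)$ given by
\[
\fs_A(\Lambda_Ah,\Gamma_Ak)=\ip{h,k},\qquad h,k\in\cK_A .
\]
We write $C\preceq A$ if $\fs_C\subseteq\fs_A$, that is, if $\fs_C$ is a restriction of $\fs_A$. We call $\preceq$ the \textbf{root order}.
\end{fed}

Since $A=\Lambda_A\Gamma_A^*$, we have
\begin{equation}\label{pair}
\fs_A(Ax,v)=\ip{x,v},\qquad x\in\cH_1,\ v\in R(\Gamma_A).
\end{equation}
If $\fs_C=\fs_A$, then $\fs_A(Ax-Cx,v)=0$ for all $x$ and $v$, whence $A=C$. So $\preceq$ is a partial order. It is preserved by adjoints, because $\fs_{A^*}(v,u)=\ov{\fs_A(u,v)}$. For nonzero $u$ and $v$, \eqref{pair} gives $\fs_{u\otimes v}(u,v)=1$, and hence
\begin{equation}\label{rankone}
u\otimes v\preceq A\iff u\in R(\Lambda_A),\ \ v\in R(\Gamma_A)\ \text{ and }\ \fs_A(u,v)=1 .
\end{equation}

\begin{pro}\label{rootbasic}
Let $A,C\in\LL$.
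\begin{enumerate}
\item[\rm 1.] $C\preceq A$ if and only if $|C|\lesssim|A|$, $|C^*|\lesssim|A^*|$ and $C=\Lambda_A\Pi\Gamma_A^*$ for a projection $\Pi$ on $\cK_A$. In this case $R(\Lambda_C)=\Lambda_AR(\Pi)$ and $R(\Gamma_C)=\Gamma_AR(\Pi^*)$.
\item[\rm 2.] $C\le^-A$ if and only if $C\preceq A$, $R(C)\subseteq R(A)$ and $R(C^*)\subseteq R(A^*)$.
\item[\rm 3.] If $R(A)$ is closed, then $C\preceq A$ is equivalent to $C\le^-A$.
\end{enumerate}
\end{pro}

\begin{proof}
1. By Douglas' theorem, the two inequalities say that the domain of $\fs_C$ is contained in that of $\fs_A$. Suppose that they hold. Then $\Lambda_C=\Lambda_AX$ and $\Gamma_C=\Gamma_AY$, with $X,Y\in L(\cK_C,\cK_A)$ injective, and $\Pi=XY^*$ is the only operator on $\cK_A$ such that $C=\Lambda_A\Pi\Gamma_A^*$. Since $\fs_A(\Lambda_Ch,\Gamma_Ck)=\ip{Xh,Yk}$, we have $C\preceq A$ exactly when $Y^*X=I$. This is equivalent to $\Pi^2=\Pi$, because $X$ is injective and $Y^*$ has dense range. In that case $R(\Pi)=R(X)$ and $R(\Pi^*)=R(Y)$.

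2. Both sides include the two range inclusions, so we assume them. By the theorems of Douglas and L\"owner, $|C|\lesssim|A|$ and $|C^*|\lesssim|A^*|$; let $X$ and $Y$ be as above. For any bounded $P$ with $C=AP$, \eqref{pair} gives
\[
\ip{X\Gamma_C^*x,\,Y\Lambda_C^*y}=\fs_A(APx,C^*y)=\ip{CPx,y},\qquad \ip{\Gamma_C^*x,\Lambda_C^*y}=\ip{Cx,y}.
\]
As $\Gamma_C^*$ and $\Lambda_C^*$ have dense ranges, $C\preceq A$ if and only if $CP=C$. If $C\le^-A$, we may take $P$ to be a projection, and then $CP=C$. Conversely, let $C\preceq A$ and let $P$ be the reduced solution. Then $A(P^2-P)=0$, so $P^2=P$. The same argument for $C^*\preceq A^*$ provides the second projection.

3. Here $R(\Lambda_A)=R(A)$ and $R(\Gamma_A)=R(A^*)$, so $C\preceq A$ implies the range inclusions in item 2.
\end{proof}

\begin{rem}
For positive $A$ and $C$, item 1 says that $C\preceq A$ if and only if $C=A^{1/2}\Pi A^{1/2}$ for an orthogonal projection $\Pi$ on $\ov{R(A)}$. These operators are the quasi-units of S.-L. Eriksson and H. Leutwiler \cite{EL}.
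\end{rem}

\noindent The next lemma shows that rank one operators determine the root order.

\begin{lem}\label{atoms}
Let $\cU\subseteq\cH_2$ and $\cV\subseteq\cH_1$ be linear subspaces, and let $\varphi$ be a nonzero sesquilinear form on $\cU\times\cV$. If $u\otimes v\preceq B$ whenever $\varphi(u,v)=1$, then $\varphi\subseteq\fs_B$. In particular, if every rank one operator $Z\preceq C$ satisfies $Z\preceq B$, then $C\preceq B$.
\end{lem}

\begin{proof}
By \eqref{rankone} and scaling, $\fs_B$ is defined and equal to $\varphi$ at every pair where $\varphi\ne0$. Fix a pair with $\varphi(u_0,v_0)=1$, and let $(u,v)\in\cU\times\cV$. The polynomial $\varphi(u+tu_0,v+tv_0)$ in the real variable $t$ has at most two zeros. Hence $u\in R(\Lambda_B)$ and $v\in R(\Gamma_B)$, and this polynomial coincides with $\fs_B(u+tu_0,v+tv_0)$. Now put $t=0$. For the last statement take $\varphi=\fs_C$, the case $C=0$ being trivial.
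\end{proof}

Given a triple $(A,\cS,\cT)$, consider the closed subspaces
\[
\cX=\Lambda_A^{-1}(\cT)\qquad\text{and}\qquad\cY=\Gamma_A^{-1}(\cS)
\]
of $\cK_A$. Let $\varphi$ be the restriction of $\fs_A$ to
$\Lambda_A\cX\times\Gamma_A\cY=(R(\Lambda_A)\cap\cT)\times(R(\Gamma_A)\cap\cS)$. Since $R(C)$ is dense in $R(\Lambda_C)$ and $R(C^*)$ is dense in $R(\Gamma_C)$,
\begin{equation}\label{phi}
\cM^\preceq(A,\cS,\cT)=\{C:\ \fs_C\subseteq\varphi\}.
\end{equation}

\begin{teo}\label{rootgeneral}
Let $(A,\cS,\cT)$ be any triple. Then $\cM^\preceq(A,\cS,\cT)$ has a maximum for $\preceq$ if and only if one of the following conditions holds:
\begin{enumerate}
\item[\rm a.] $\cX\perp\cY$. In this case $\cM^\preceq(A,\cS,\cT)=\{0\}$.
\item[\rm b.] There is a projection $\Pi$ on $\cK_A$ with $R(\Pi)=\cX$ and $R(\Pi^*)=\cY$, and $B=\Lambda_A\Pi\Gamma_A^*$ satisfies $|B|\lesssim|A|$ and $|B^*|\lesssim|A^*|$. In this case the maximum is $B$.
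\end{enumerate}
\end{teo}

\begin{proof}
Condition a means that $\varphi=0$, and $\fs_C$ vanishes only for $C=0$. By item 1 of Proposition \ref{rootbasic}, condition b holds exactly when $\varphi=\fs_B$ for some operator $B$, which is then the one in the statement. Such a $B$ is the maximum, by \eqref{phi}.

Conversely, let $B$ be a maximum and $\varphi\ne0$. If $\varphi(u,v)=1$, then $u\otimes v\in\cM^\preceq(A,\cS,\cT)$ by \eqref{rankone}, so $u\otimes v\preceq B$. Lemma \ref{atoms} gives $\varphi\subseteq\fs_B$, and \eqref{phi} gives the reverse inclusion.
\end{proof}

For positive $A$ and $\cS=\cT$, the expression $\Lambda_A\Pi\Gamma_A^*$ is the classical formula $A^{1/2}P_\cX A^{1/2}$ for the shorted operator (see \cite{Kr}, \cite{Pe}). We now give a general condition under which it equals $\AST$. Denote by $|A|_{22}$ and $|A^*|_{22}$ the compressions of $|A|$ to $\cS^\perp$ and of $|A^*|$ to $\cT^\perp$.

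\begin{pro}\label{ident}
Suppose that $|A|_{22}\le c\,|A_{22}|$ and $|A^*|_{22}\le c\,|A_{22}^*|$ for some $c>0$. Then $(A,\cS,\cT)$ is weakly complementable, and $B=\AST$ equals $\Lambda_A\Pi\Gamma_A^*$ for a projection $\Pi$ with $R(\Pi)=\cX$ and $R(\Pi^*)=\cY$. Consequently,
\[
B=\max_\preceq\ \cM^\preceq(A,\cS,\cT)\iff |B|\lesssim|A|\ \text{ and }\ |B^*|\lesssim|A^*| .
\]
If $c=1$, then $\Pi$ is orthogonal.
\end{pro}

\begin{proof}
Let $\Lambda_1,\Lambda_2$ be the components of $\Lambda_A$ in $\cT\oplus\cT^\perp$, and $\Gamma_1,\Gamma_2$ those of $\Gamma_A$ in $\cS\oplus\cS^\perp$. Then $A_{ij}=\Lambda_i\Gamma_j^*$, $\Lambda_2\Lambda_2^*=|A^*|_{22}$ and $\Gamma_2\Gamma_2^*=|A|_{22}$. Put $G=A_{22}$. By Douglas' theorem there are $V,W\in L(\cK_A,\cK_G)$, of norm at most $\sqrt c$, such that
\[
\Lambda_2=\Lambda_GV\qquad\text{and}\qquad\Gamma_2=\Gamma_GW .
\]
From $\Lambda_G\Gamma_G^*=G=\Lambda_GVW^*\Gamma_G^*$ we get $VW^*=I$. Hence $\Pi=I-W^*V$ is a projection, with $R(\Pi)=N(V)=\cX$ and $R(\Pi^*)=N(W)=\cY$.

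Moreover, $A_{21}=\Lambda_GV\Gamma_1^*$ and $A_{12}^*=\Gamma_GW\Lambda_1^*$. So the triple is weakly complementable, with $E=V\Gamma_1^*$ and $F=W\Lambda_1^*$, and
\[
A_{11}-F^*E=\Lambda_1(I-W^*V)\Gamma_1^*=\Lambda_1\Pi\Gamma_1^* .
\]
The other three blocks of $\Lambda_A\Pi\Gamma_A^*$ vanish, because $\Lambda_2\Pi=0$ and $\Gamma_2\Pi^*=0$. The equivalence now follows from Theorem \ref{rootgeneral} and Proposition \ref{rootbasic}. Finally, if $c=1$, then $\|V^*h-W^*h\|^2=\|V^*h\|^2+\|W^*h\|^2-2\|h\|^2\le0$ for all $h$. Thus $V=W$ and $\Pi=\Pi^*$.
\end{proof}

\begin{fed}\label{krein}
We call $(A,\cS,\cT)$ a \textbf{Krein triple} if $|A|_{22}=|A_{22}|$ and $|A^*|_{22}=|A_{22}^*|$.
\end{fed}

Every triple with $A\ge0$ and $\cS=\cT$ is a Krein triple. The bilateral version of this example is an arbitrary $A=U|A|$, with subspaces such that
\begin{equation}\label{polar}
\cS^\perp\subseteq\cK_A\qquad\text{and}\qquad\cT^\perp=U(\cS^\perp).
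\end{equation}
Indeed, $U$ then restricts to a unitary operator $U_0:\cS^\perp\to\cT^\perp$, and we have $A_{22}=U_0|A|_{22}$ and $|A^*|_{22}=U_0|A|_{22}U_0^*$.

\begin{teo}\label{rootmain}
In each of the following cases, $\AST=\max_\preceq\cM^\preceq(A,\cS,\cT)$:
\begin{enumerate}
\item[\rm 1.] $(A,\cS,\cT)$ is complementable.
\item[\rm 2.] $(A,\cS,\cT)$ is a Krein triple.
\item[\rm 3.] $(A,\cS,\cT)$ is weakly complementable, $\dim\cS<\infty$, and $\AST$ maps $\cS$ bijectively onto $\cT$.
\end{enumerate}
\end{teo}

\begin{proof}
Write $B$ for the shorted operator.

1. By Douglas' theorem, $A_{12}^*A_{12}\lesssim A_{22}^*A_{22}$. Therefore
\[
(|A|_{22})^2\le P_{\cS^\perp}A^*A\big|_{\cS^\perp}=A_{12}^*A_{12}+A_{22}^*A_{22}\lesssim|A_{22}|^2 ,
\]
and $|A|_{22}\lesssim|A_{22}|$ by L\"owner's theorem. The same holds for the adjoint triple. Since $B\le^-A$, we have $|B|\lesssim|A|$ and $|B^*|\lesssim|A^*|$ by Proposition \ref{rootbasic}, and Proposition \ref{ident} applies.

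2. By Proposition \ref{ident} with $c=1$, the shorted operator exists and $B=UB_0$, where $B_0=\Gamma_A\Pi\Gamma_A^*$ satisfies $0\le B_0\le|A|$ and $R(B_0)\subseteq\cK_A$. Hence $|B|=B_0\le|A|$ and $|B^*|=UB_0U^*\le|A^*|$, as that proposition requires.

3. Let $x_1,\dots,x_m$ be an orthonormal basis of $\cS$, and put $\omega(t)=\sum_i\kappa_{x_i}(t)$. Let $Z_t:\cS\to\cH_1$ be the linear map which sends each $x_i$ to the minimizer for $\kappa_{x_i}(t)$. Then, for $x\in\cS$,
\[
P_\cS Z_tx=x\qquad\text{and}\qquad\|P_{\cT^\perp}AZ_tx\|^2+t^2\|Z_tx\|^2\le\omega(t)\|x\|^2 .
\]
By Proposition \ref{approx}, the maps $B_t=P_\cT AZ_t:\cS\to\cT$ converge to $B|_\cS$ as $t\to0$. Since the dimension is finite, they are invertible for small $t$, and $B_t^{-1}\to(B|_\cS)^{-1}$.

Given $u\in\cT$, put $z_t=Z_tB_t^{-1}u$. Then $P_\cT Az_t=u$, so that
\[
\|u-Az_t\|^2+t^2\|z_t\|^2=O(\omega(t))\qquad(t\to0).
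\]
Recall that $\int_0^1\omega(t)t^{-2}dt<\infty$ and $\omega(t)/t\to0$. Lemma \ref{K}, with $G=A$, shows that $u=\Lambda_Ah$ for some $h$, and that $\Gamma_A^*z_t\to h$. Thus $\cT\subseteq R(\Lambda_A)$, and the adjoint triple gives $\cS\subseteq R(\Gamma_A)$. For $v=\Gamma_Ak\in\cS$ we obtain
\[
\fs_A(u,v)=\lim_{t\to0}\ip{\Gamma_A^*z_t,k}=\lim_{t\to0}\ip{z_t,v}=\ip{(B|_\cS)^{-1}u,v}=\fs_B(u,v),
\]
where the last step is \eqref{pair}. Hence $\varphi=\fs_B$, and $B$ is the maximum by \eqref{phi}.
\end{proof}

\begin{rem}
Case 1 strengthens \cite[Theorem 4.15]{ACS}. Indeed, $\cM^\preceq(A,\cS,\cT)$ contains $\cM^-(A,\cS,\cT)$, and an element $C$ of the latter set has $R(C)\subseteq R(A)\cap\cT\subseteq R(B)$ and $R(C^*)\subseteq R(B^*)$, so that $C\preceq B$ means $C\le^-B$. Case 3 contains the example of Remark \ref{example}, which is not complementable and need not be selfadjoint.
\end{rem}

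\subsubsection*{Optimality of the root order}

Call a partial order $\tle$ on $\LL$ \textbf{admissible} if it agrees with $\le^-$ on the operators of finite rank and satisfies \eqref{max} for all Krein triples of the form \eqref{polar}. The root order is admissible, by Proposition \ref{rootbasic} and Theorem \ref{rootmain}.

\begin{teo}\label{optimal}
Let $\tle$ be an admissible order.
\begin{enumerate}
\item[\rm 1.] If $C\tle A$, then $C\preceq A$.
\item[\rm 2.] If $\cM^{\tle}(A,\cS,\cT)$ has a maximum $B$ for $\tle$, then $B=\max_\preceq\cM^\preceq(A,\cS,\cT)$.
\end{enumerate}
In particular, a triple satisfies \eqref{max} for some admissible order if and only if it satisfies \eqref{max} for the root order.
\end{teo}

\begin{proof}
We first show that, for every $A=U|A|$ and every rank one operator $Z=u\otimes v$,
\begin{equation}\label{same}
Z\tle A\iff Z\preceq A .
\end{equation}
Let $\cF\subseteq\cK_A$ be the span of $P_{\cK_A}v$ and $U^*u$, and put $\cS_1=\cF\oplus N(A)$ and $\cT_1=U\cF\oplus N(A^*)$. These subspaces satisfy \eqref{polar}, and $v\in\cS_1$, $u\in\cT_1$. The operator $A_1=\sh{A}{\cS_1}{\cT_1}$ has finite rank, since $R(A_1)\subseteq\ov{R(A)}\cap\cT_1=U\cF$. By \eqref{max} and transitivity, $Z\tle A$ is equivalent to $Z\tle A_1$, that is, to $Z\le^-A_1$. The last condition is the same for all admissible orders, and \eqref{same} follows.

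If $C\tle A$ and $Z\preceq C$ has rank one, then $Z\tle C\tle A$, so $Z\preceq A$. Thus item 1 follows from Lemma \ref{atoms}.

In item 2, we have $B\in\cM^\preceq(A,\cS,\cT)$ by item 1. Let $C\in\cM^\preceq(A,\cS,\cT)$, and let $Z\preceq C$ have rank one. Then $Z\in\cM^\preceq(A,\cS,\cT)$ by \eqref{phi}, so $Z\in\cM^{\tle}(A,\cS,\cT)$ by \eqref{same}. Hence $Z\tle B$, and therefore $Z\preceq B$. By Lemma \ref{atoms}, $C\preceq B$.
\end{proof}

\section{Iterated shorted operators}

It remains to decide whether some order, admissible or not, satisfies \eqref{max} for all weakly complementable triples. The maximum formula implies a quotient formula for iterated shorted operators, as in \cite[Corollary 4.17]{ACS}. We shall see that under weak complementability the quotient formula fails for every operator with non closed range.

\begin{teo}\label{closed}
For $A\in\LL$, the following statements are equivalent:
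\begin{enumerate}
\item[\rm 1.] $R(A)$ is closed.
\item[\rm 2.] The minus order satisfies \eqref{max} for all $\cS,\cT$ such that $(A,\cS,\cT)$ is weakly complementable.
\item[\rm 3.] Some partial order $\tle$ on $\LL$ which contains the minus order satisfies \eqref{max} for all $\cS,\cT$ such that $(A,\cS,\cT)$ is weakly complementable.
\item[\rm 4.] $\sh{(\AST)}{\cS'}{\cT'}=\sh{A}{\cS'}{\cT'}$ whenever $\cS'\subseteq\cS$, $\cT'\subseteq\cT$ and the three shorted operators are defined.
\end{enumerate}
\end{teo}

\noindent We treat a diagonal operator first. The construction imitates a Riemann rearrangement: the series $1+1-1+1+1-1+\cdots$ diverges to $+\infty$, although its terms can be matched in pairs which cancel.

\begin{lem}\label{diag}
Let $\lambda_1\le1/2$ and $0<\lambda_{n+1}\le\lambda_n/2$. Put $\varepsilon_n=-1$ if $3$ divides $n$, and $\varepsilon_n=1$ otherwise. Let $D$ be the operator on $\ell^2$ given by $De_n=\varepsilon_n\lambda_ne_n$. Then there are a closed subspace $\cE$ and a one dimensional subspace $\cL\subseteq\cE$ such that $(D,\cE,\cE)$ and $(D,\cL,\cL)$ are weakly complementable, and
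\[
\sh{D}{\cE}{\cE}=P_\cE,\qquad\sh{D}{\cL}{\cL}=0 .
\]
\end{lem}

\begin{proof}
Let $i_k$ be the $k$-th positive integer not divisible by $3$, and let $j_k=3k$. The planes spanned by $e_{i_k}$ and $e_{j_k}$ reduce $D$, and $\ell^2$ is their orthogonal sum. Define
\[
c_{i_k}=1,\qquad c_{j_k}=\frac{1-\lambda_{i_k}}{1+\lambda_{j_k}}\in(0,1),\qquad u=\sum_n\sqrt{c_n\lambda_n}\ e_n .
\]
Let $u_k$ and $D_k$ be the parts of $u$ and $D$ in the $k$-th plane. Let $\cE$ be the closed span of the vectors $u_k$, and let $\cL=\C u$.

\smallskip
\noindent{\it Shorting to $\cE$.} The choice of $c_{j_k}$ gives
\[
\ip{D_k^{-1}u_k,u_k}=1-c_{j_k}=\lambda_{i_k}+c_{j_k}\lambda_{j_k}=\|u_k\|^2 .
\]
In a real orthonormal basis of the plane whose first vector is $u_k/\|u_k\|$, write $D_k=\left(\begin{smallmatrix}a_k&b_k\\ b_k&d_k\end{smallmatrix}\right)$. The last identity says that $d_k/(a_kd_k-b_k^2)=1$. Hence
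\[
d_k\ne0,\qquad a_k-\frac{b_k^2}{d_k}=1,\qquad\frac{b_k^2}{|d_k|}=|a_k-1|\le2 .
\]
With respect to $\cE\oplus\cE^\perp$, the four blocks of $D$ are diagonal. By the last inequality, the diagonal operators $F=(b_k|d_k|^{-1/2})$ and $E=(\operatorname{sgn}(d_k)\,b_k|d_k|^{-1/2})$ are bounded, and they solve the equations in Definition \ref{defshort}. The diagonal entries of $D_{11}-F^*E$ are $a_k-b_k^2/d_k=1$. So $\sh{D}{\cE}{\cE}=P_\cE$.

\smallskip
\noindent{\it Shorting to $\cL$.} Since $\dim\cL=1$ and $D=D^*$, it is enough to apply Proposition \ref{approx} to $x=u/\|u\|^2$. Note that $x+\cL^\perp=\{z:\ip{z,u}=1\}$. Put
\[
s_n=\sum_{m\le n}\varepsilon_mc_m\ \ge\ n-2\lfloor n/3\rfloor\ \ge\ \frac n3,\qquad
z_n=\frac1{s_n}\sum_{m\le n}\varepsilon_m\sqrt{\frac{c_m}{\lambda_m}}\ e_m .
\]
Then $\ip{z_n,u}=1$ and $Dz_n=s_n^{-1}\sum_{m\le n}\sqrt{c_m\lambda_m}\,e_m$. As $c_m\le1$ and $\lambda_{m+1}\le\lambda_m/2$,
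\begin{equation}\label{bounds}
\|z_n\|^2\le\frac{2}{s_n^2\lambda_n},\qquad
\dist(Dz_n,\cL)^2\le\Big\|Dz_n-\frac{u}{s_n}\Big\|^2\le\frac{2\lambda_{n+1}}{s_n^2}.
\end{equation}
Using $z_n$ as a competitor in \eqref{kappa} for $\lambda_{n+1}\le t\le\lambda_n$, we get
\[
\int_{\lambda_{n+1}}^{\lambda_n}\frac{\kappa_x(t)}{t^2}\,dt\le\frac{\dist(Dz_n,\cL)^2}{\lambda_{n+1}}+\lambda_n\|z_n\|^2\le\frac4{s_n^2}\le\frac{36}{n^2}.
\]
These bounds are summable, and $\kappa_x$ is bounded on $[\lambda_1,1]$. So $(D,\cL,\cL)$ is weakly complementable. By \eqref{bounds}, the sequence $\{z_n\}$ is adapted to $x$. Since $\|Dz_n\|\le\|u\|/s_n\to0$, we conclude that $\sh{D}{\cL}{\cL}=0$.
\end{proof}

\begin{cor}\label{norelation}
There is no antisymmetric relation $\tle$ between operators on $\ell^2$, transitive or not, which satisfies \eqref{max} for all weakly complementable triples $(A,\cS,\cS)$ with $A=A^*$. This remains true if only selfadjoint operators are admitted in the sets \eqref{set}.
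\end{cor}

\begin{proof}
Suppose that $\tle$ satisfies \eqref{max} for these triples, and let $A$ be either $D$ or $P_\cL-D$. Adding $P_\cL$ changes only the upper left block, both for $\cE$ and for $\cL$. So $B=\sh{A}{\cE}{\cE}$, $C=\sh{A}{\cL}{\cL}$ and $C'=\sh{B}{\cL}{\cL}$ are defined, and
\[
(B,C,C')=(P_\cE,\ 0,\ P_\cL)\qquad\text{or}\qquad(B,C,C')=(P_\cL-P_\cE,\ P_\cL,\ 0),
\]
respectively. In both cases $C\tle A$, so $C\in\cM^{\tle}(A,\cE,\cE)$ and $C\tle B$. Then $C\in\cM^{\tle}(B,\cL,\cL)$, so $C\tle C'$. We obtain $0\tle P_\cL$ and $P_\cL\tle0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
$1\Rightarrow2$: Proposition \ref{approx}, applied to the triple and to its adjoint, gives condition 3 of Theorem \ref{minusweak}.

\noindent$2\Rightarrow3$: Take the minus order itself.

\noindent$1\Rightarrow4$: The range of $B=\AST$ is $R(A)\cap\cT$, which is closed. So statement 2 holds for both $A$ and $B$. Since $B$ is the maximum of $\cM^-(A,\cS,\cT)$, the sets $\cM^-(A,\cS',\cT')$ and $\cM^-(B,\cS',\cT')$ are equal, and so are their maxima.

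\smallskip
It remains to show that 3 and 4 fail if $R(A)$ is not closed. In that case, infinitely many of the intervals $J_j=[2^{-j},2^{-j+1})$, $j\ge1$, carry a nonzero spectral subspace of $|A|$. Let $\lambda_1>\lambda_2>\cdots$ be their left endpoints, and choose a unit vector $e_n$ in the $n$-th of these subspaces. Put $g(s)=2^{-j}/s$ on $J_j$, and $g(s)=1$ elsewhere. Then $Y=g(|A|)$ is positive and invertible, $|A|Y$ is selfadjoint, and $|A|Ye_n=\lambda_ne_n$.

Let $A=U|A|$. Identify with $\ell^2$ the closed spans of the orthonormal sequences $\{e_n\}$ in $\cH_1$ and $\{\varepsilon_nUe_n\}$ in $\cH_2$. Then $AY=D\oplus A'$, where $D$ is as in Lemma \ref{diag} and $A'$ acts between the orthogonal complements. If we short $AY$ to the copies of $\cE$, or to those of $\cL$, then $A'$ enters only as a direct summand of the lower right block. So these shorted operators exist, and they are $P_\cE\oplus0$ and $0$. Put
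\[
\cS=Y^{-1}(\cE\oplus0),\quad\cT=\cE\oplus0,\qquad\cS'=Y^{-1}(\cL\oplus0),\quad\cT'=\cL\oplus0 .
\]
By Corollary \ref{equiv}, the following three shorted operators are defined:
\[
B=\AST=(P_\cE\oplus0)Y^{-1},\qquad C=\sh{B}{\cS'}{\cT'}=(P_\cL\oplus0)Y^{-1},\qquad\sh{A}{\cS'}{\cT'}=0 .
\]
Since $C\ne0$, statement 4 fails.

Finally, suppose that $\tle$ is as in statement 3. The operator $B$ has closed range, so $C\le^-B$ by the implication $1\Rightarrow2$. As $B\tle A$, we get $C\in\cM^{\tle}(A,\cS',\cT')$, and hence $C\tle\sh{A}{\cS'}{\cT'}=0$. But $0\le^-C$, so antisymmetry gives $C=0$, a contradiction.
\end{proof}

\end{document}
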